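\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\mSLE}{\mathrm{mSLE}}
\newcommand{\QD}{\mathrm{QD}}
\newcommand{\GQD}{\mathrm{GQD}}
\newcommand{\Wd}{\mathrm{Weld}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\Md}{\mathcal M^{\mathrm{disk}}_2}
\newcommand{\Mfd}{\mathcal M^{\mathrm{f.d.}}_2}
\newcommand{\one}{\mathbf 1}

\title{Conformal welding of generalized quantum disks\\ and non-simple multiple SLE: a short proof}
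\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ang, Holden, Sun and Yu showed that, for $\kappa\in(4,8)$, welding generalized quantum disks along a link pattern produces a Liouville field decorated by multiple $\SLE_\kappa$. We give a short proof of this theorem. The welding of two disks is obtained by optional stopping, and one exact gluing identity then adds the curves one at a time. We also prove that the multiple SLE measure is finite, by a supermartingale argument that uses no quantum gravity. For $\kappa\in(6,8)$ it bounds the partition function by an explicit product.
\end{abstract}

\section{Introduction}

Conformal welding links the Schramm--Loewner evolution (SLE) to Liouville quantum gravity (LQG): the seam between two suitably glued quantum surfaces is an SLE curve \cite{She16,DMS21,AHS23}. When several surfaces are glued, the result has random conformal moduli. Sun and Yu \cite{SY23} found that for $\kappa<4$ their density contains the multiple SLE partition function.

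The main theorem of Ang, Holden, Sun and Yu \cite[Theorem 1.5]{AHSY} is the corresponding statement for $\kappa\in(4,8)$. They prove it in a joint induction with the finiteness and smoothness of the partition function. These properties were known for $\kappa\le6$ \cite{PW19,Wu20} and were open for $\kappa\in(6,8)$. Non-simple multiple SLE has since been constructed from Coulomb gas integrals \cite{FLPW} and from conformal loop ensembles \cite{AMY25}. We know of no second proof of the welding theorem.

This paper gives a simpler proof of the welding theorem, together with the accompanying Theorems 1.2--1.4 of \cite{AHSY} in the range $\kappa\in(4,8)$. No result of \cite{AHSY,FLPW,AMY25} is used. Throughout,
\[
\kappa\in(4,8),\quad \gamma=\frac4{\sqrt\kappa},\quad Q=\frac2\gamma+\frac\gamma2,\quad \theta=\frac{\gamma^2}4,\quad \beta=\frac4\gamma-\frac\gamma2,\quad b=\frac{6-\kappa}{2\kappa}.
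\]
With $\Delta_\chi=\frac\chi2(Q-\frac\chi2)$ we have $\Delta_\gamma=1$ and $\Delta_\beta=1-b$.

\subsection{Multiple SLE and its partition function}

Let $H_D$ be the boundary Poisson kernel, normalized by $H_\bbH(x,y)=|x-y|^{-2}$. For an open set $D$, let $\mu_D(x,y)$ be $H_D(x,y)^b$ times the law of $\SLE_\kappa$ from $x$ to $y$ in the component of $D$ adjacent to both points. It is zero if there is no such component. Let $\LP_N$ be the set of link patterns, that is, non-crossing pairings of $\{1,\dots,2N\}$. For $\alpha=\{\{i_k,j_k\}\}_{k\le N}\in\LP_N$ and counterclockwise boundary points $x=(x_1,\dots,x_{2N})$, set
\begin{equation}\label{eq:cascade}
\mSLE_\alpha(D;x)(d\eta_1\cdots d\eta_N)=\prod_{k=1}^N\mu_{D\setminus(\eta_1\cup\dots\cup\eta_{k-1})}(x_{i_k},x_{j_k})(d\eta_k).
\end{equation}
Its total mass is denoted by $\cZ_\alpha(D;x)$. Both are conformally covariant with weight $b$ at each point.

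By \cite[Sections 3 and 4]{Zha24} and the reversibility of SLE \cite{MS16c}, the measure \eqref{eq:cascade} is nonzero and $\sigma$-finite, and does not depend on the order or orientation of the links. If it is finite, its normalization is the unique \emph{global multiple SLE}: the unique law under which each curve, given the others, is an $\SLE_\kappa$ in the component they leave to it. For $\kappa\le6$ finiteness is immediate, because $b\ge0$ and $H_D$ increases with $D$.

\begin{theorem}\label{thm:Z}
For all $\kappa\in(4,8)$ and $\alpha\in\LP_N$, the function $\cZ_\alpha=\cZ_\alpha(\bbH;\cdot)$ is finite and smooth on $\{x_1<\dots<x_{2N}\}$, and
\begin{equation}\label{eq:pde}
\Big[\frac\kappa2\partial_i^2+\sum_{j\ne i}\Big(\frac2{x_j-x_i}\partial_j-\frac{2b}{(x_j-x_i)^2}\Big)\Big]\cZ_\alpha=0,\qquad 1\le i\le 2N.
\end{equation}
In particular the global multiple SLE exists. Its initial segments form the local multiple SLE driven by $\cZ_\alpha$. For $\kappa\in(6,8)$,
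\begin{equation}\label{eq:bound}
\cZ_\alpha(x)\le\prod_{i<j}(x_j-x_i)^{2b(-1)^{j-i}}.
\end{equation}
\end{theorem}

\subsection{Generalized quantum disks and conformal welding}

Let $\Md(W)$ be the measure on two-pointed quantum disks of weight $W$. \emph{Foresting} a boundary means attaching to it a Poisson collection of trees of quantum disks. The new boundary carries a \emph{generalized length} measure $\mathfrak l$. Foresting $\Md(W)$ gives $\Mfd(W)$, and $\Mfd(W;\ell)$ denotes its disintegration over the generalized length of one side. Sections \ref{sec:pre} and \ref{sec:two} give the definitions, including that of welding by generalized length. The symbol $\otimes$ means that an independent curve is drawn, bead by bead if the surface is a chain of disks.

\begin{theorem}\label{thm:two}
Let $W_\pm>0$, $\rho_\pm=\frac4{\gamma^2}(2-\gamma^2+W_\pm)$ and $W=W_-+W_++2-\frac{\gamma^2}2$. There is $c\in(0,\infty)$ such that
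\[
\Mfd(W)\otimes\SLE_\kappa(\rho_-;\rho_+)=c\int_0^\infty\Wd\big(\Mfd(W_-;\ell),\Mfd(W_+;\ell)\big)\,d\ell .
\]
\end{theorem}

Put $W_0=\gamma^2-2$ and let $L$ denote total generalized boundary length. Let $\GQD$ be $L^{-2}\Mfd(W_0)$ with the marked points forgotten. Let $\GQD_n$ be $\GQD(dS)\,\mathfrak l(ds_1)\cdots\mathfrak l(ds_n)$ restricted to cyclically ordered points. From now on $c$ is the constant for $W_\pm=W_0$, and
\[
a=\theta\big/\Mfd(W_0)[e^{-L}].
\]

\subsection{Multiple SLE from welding along a link pattern}

\subsubsection{Statement of the main result}

The links of $\alpha\in\LP_N$ divide the disk into $N+1$ faces. To a face with $n$ corners assign a sample of $\GQD_n$. For each link, disintegrate over the generalized lengths of the two arcs facing it, set both equal to a value $\ell_k$, and weld these arcs. Integrating against $d\ell_1\cdots d\ell_N$ defines a measure $\Wd_\alpha$. Let $E$ be the event that all $N$ interfaces lie in a single disk of the welded surface. Liouville fields with boundary insertions are denoted by $\LF^{(\beta_i,x_i)_i}$.

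\begin{theorem}\label{thm:main}
Let $N\ge2$ and $\alpha\in\LP_N$. Write $x=(0,y_1,\dots,y_{2N-3},1,\infty)$ and sample $(x,\phi,\eta)$ from
\begin{equation}\label{eq:main}
c_N\,\one_{0<y_1<\dots<y_{2N-3}<1}\,\LF^{(\beta,x_i)_i}(d\phi)\,\mSLE_\alpha(\bbH;x)(d\eta)\,dy,
\qquad c_N=\frac{a^{2N-2}\,\gamma^{2N-1}}{2^{2N-1}c^N(Q-\beta)^{2N}}.
\end{equation}
Foresting the boundary of the quantum surface $(\bbH,\phi,x,\eta)$ gives $\Wd_\alpha$ restricted to $E$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.5]{AHSY} with the constant corrected. The statement there has $2^{2N+1}$, although the induction there yields $2^{2N-1}$. It also treats the constant $a$ of Lemma \ref{lem:spine} as $1$. Multiplying generalized length by $r$ multiplies $\Wd_\alpha$ by $r^{N-2}$ and each of $a,c$ by $r$. So the factor $a^{2N-2}$ can be omitted for just one choice of unit.
\end{remark}

\subsubsection{Overview of the proof}

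There are three simplifications.

\emph{Two disks.} Theorem \ref{thm:two} reduces to the welding of two forested line segments. In \cite{AHSY} this is done by encoding cut points with squared Bessel processes and identifying Bessel bridges through limits of conditionings. We show by optional stopping that one of the two measures in question dominates the other. They have the same length distribution, so they are equal (Proposition \ref{prop:segment}).

\emph{Many disks.} We treat \eqref{eq:main} as a M\"obius-invariant measure modulo the M\"obius group, and we change insertions by an identity that is exact at every positive scale. One gluing formula (Proposition \ref{prop:cap}) then drives an induction that starts at $N=1$. This removes the separate two-curve case, the re-embedding computations and the vague limits.

\emph{Finiteness.} The right side of \eqref{eq:bound} gives a supermartingale for SLE. This replaces the estimates on boundary lengths of Liouville fields in \cite{AHSY}, and makes Theorems \ref{thm:Z} and \ref{thm:main} independent of each other. It also gives continuity of $\cZ_\alpha$. The weak form of \eqref{eq:pde} then follows from a change of variables, without Feller semigroups or Bony's theorem.

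Several ideas are borrowed. From \cite{AHSY} we keep the reduction to segments with its measurability argument, and the use of a link that leaves all other marked points in one component. Section \ref{subsec:spine} is a streamlined form of their argument; see also \cite{CK14,MSW21}. Adding one two-pointed disk at a time comes from \cite{SY23}. Changing insertions by Girsanov's theorem, and the use of Haar measure for embeddings, come from \cite{AHS24}. Behind Proposition \ref{prop:segment} is the classical fact that renewal densities multiply when regenerative sets are intersected \cite{Haw77,Ber99}. The alternating product in \eqref{eq:bound} is used for $\kappa=4$ and $\kappa=3$ in \cite{PW19,PW23}. Smoothness through hypoellipticity goes back to \cite{Dub15,PW19}, and \cite{KV26} proves a general theorem of this kind.

\section{Preliminaries}\label{sec:pre}

We use probabilistic language for $\sigma$-finite measures, and $\propto$ means equality up to a constant in $(0,\infty)$. Derivatives at $\infty$ are taken in the chart $-1/z$, so that $H_\bbH(x,\infty)=1$.

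\subsection{Liouville fields}

A quantum surface is a pair $(D,\phi)$, possibly with marked points and curves, modulo the coordinate changes $f\bullet\phi=\phi\circ f^{-1}+Q\log|(f^{-1})'|$. Its quantum boundary length measure is $\nu_\phi$.

Put $G(z,w)=-\log|z-w|-\log|z-\bar w|$, $G(\infty,\cdot)=0$ and $|z|_+=\max(|z|,1)$. Let $h$ be the free boundary Gaussian free field on $\bbH$ with covariance $G(z,w)+2\log|z|_++2\log|w|_+$. For distinct $x_i\in\bbR\cup\{\infty\}$ and $s=\frac12\sum_i\beta_i-Q$, the measure $\LF^{(\beta_i,x_i)_i}$ is
\begin{equation}\label{eq:LF}
e^{\frac14\sum_{i<j}\beta_i\beta_jG(x_i,x_j)}\times\text{the law of }\ h+\sum_i\tfrac{\beta_i}2G(x_i,\cdot)+2s\log|\cdot|_++\mathbf c,
\end{equation}
where $\mathbf c$ is sampled from $e^{s\mathbf c}d\mathbf c$. This is the usual definition after a shift of $\mathbf c$. We use two standard facts \cite{HRV18,AHS24}, in the form of \cite[Lemmas 2.9 and 2.13]{SY23}. For M\"obius maps $f$ of $\bbH$,
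\begin{align}
f_*\LF^{(\beta_i,x_i)_i}&=\prod_if'(x_i)^{\Delta_{\beta_i}}\,\LF^{(\beta_i,f(x_i))_i},\label{eq:cov}\\
\nu_\phi(d\xi)\,\LF^{(\beta_i,x_i)_i}(d\phi)&=\LF^{(\beta_i,x_i)_i,(\gamma,\xi)}(d\phi)\,d\xi.\label{eq:typ}
\end{align}

Let $n\ge3$. Suppose $m(x)$ is a measure on curves, indexed by counterclockwise tuples $x=(x_1,\dots,x_n)$, with $f_*m(x)=\prod_if'(x_i)^{1-\Delta_{\beta_i}}m(f(x))$. Let $\Theta(x)$ be the law of the quantum surface $(\bbH,\phi,x,\eta)$ under $\LF^{(\beta_i,x_i)_i}\times m(x)$. Choose cyclically ordered indices $i,j,k$, fix $(x_i,x_j,x_k)=(0,1,\infty)$, and define
\[
\langle\beta_1,\dots,\beta_n;m\rangle=\int\Theta(x)\prod_{l\ne i,j,k}dx_l .
\]
We omit $m$ when there are no curves, and write $\beta^n$ for $n$ entries equal to $\beta$. Thus \eqref{eq:main} describes $c_N\langle\beta^{2N};\mSLE_\alpha\rangle$. By \eqref{eq:typ}, sampling a point from $\nu_\phi$ on a boundary arc inserts an entry $\gamma$ at the corresponding place.

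\begin{lemma}\label{lem:gauge}
The measure $\langle\beta_1,\dots,\beta_n;m\rangle$ does not depend on the choice of $i,j,k$.
\end{lemma}
\begin{proof}
Write a general tuple as $x=f(y)$, with $f$ M\"obius and $(y_i,y_j,y_k)=(0,1,\infty)$. By \eqref{eq:cov}, $\Theta(y)=\prod_lf'(y_l)\,\Theta(x)$. Hence
\[
\Theta(x)\,dx_1\cdots dx_n=\Big(\Theta(y)\prod_{l\ne i,j,k}dy_l\Big)\,df,\qquad df=\frac{d(f(0))\,d(f(1))\,d(f(\infty))}{f'(0)f'(1)f'(\infty)}.
\]
The measure $df$ is left invariant by the chain rule. It is also right invariant, since $\mathrm{PSL}_2(\bbR)$ is unimodular. Another choice of indices replaces $f$ by $f\circ g$, where $g$ depends only on $y$. So the factor in parentheses gives the same measure on surfaces.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $g$ be conformal on a neighborhood of the closed unit disk $\overline{\mathbb D}$ and real on the real axis, with $g(0)=x_1$ and $g'(0)=r>0$. Suppose $g(\overline{\mathbb D})$ contains no other $x_i$. Let $\sigma$ be the image under $g$ of the uniform probability measure on the upper unit semicircle. Then, for $\chi\in\bbR$, the field outside $g(\overline{\mathbb D})$ has the same law under
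\[
r^{(\chi^2-\beta_1^2)/4}\,e^{\frac{\chi-\beta_1}2(\phi,\sigma)}\,\LF^{(\beta_i,x_i)_i}(d\phi)\qquad\text{and}\qquad\LF^{(\chi,x_1),(\beta_i,x_i)_{i\ge2}}(d\phi).
\]
\end{lemma}
\begin{proof}
The mean value property gives $\int G(z,\cdot)\,d\sigma=G(z,x_1)$ for $z\notin g(\overline{\mathbb D})$. Applied to $\log|(g(z)-g(w))/(z-w)|$, it also gives $\int G(x_1,\cdot)\,d\sigma=\iint G\,d\sigma\,d\sigma=-2\log r$. Put $\delta=(\chi-\beta_1)/2$ and $k=\int\log|\cdot|_+\,d\sigma$. By Girsanov's theorem, the weight $e^{\delta(\phi,\sigma)}$ shifts the field outside $g(\overline{\mathbb D})$ by $\delta(G(x_1,\cdot)+2\log|\cdot|_++2k)$ and multiplies the measure by
\[
r^{-\delta^2-\delta\beta_1}\exp\Big(\frac\delta2\sum_{i\ge2}\beta_iG(x_1,x_i)+\delta\mathbf c+2\delta k(s+\delta)\Big).
\]
Absorbing $2\delta k$ into $\mathbf c$ cancels the last term. Since $\delta^2+\delta\beta_1=(\chi^2-\beta_1^2)/4$, the claim follows from \eqref{eq:LF}.
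\end{proof}

\subsection{Quantum disks and SLE duality}

For $W\ge\gamma^2/2$, a sample of $\Md(W)$ is a single disk with two singularities of size $\beta_W=\gamma+(2-W)/\gamma$; see \cite[Section 2]{AHS23}. Note that $\beta_2=\gamma$, and that $\beta_{W_1}=\beta$ for $W_1=\frac32\gamma^2-2>\gamma^2/2$.

For $W<\gamma^2/2$, take a Poisson process of \emph{beads} with intensity $\one_{u>0}du\times\Md(\gamma^2-W)$ and string them together in the order of $u$. This is the quantum wedge of weight $W$. Keeping the beads with $u\le u_0$, where $u_0$ is sampled from $(1-2W/\gamma^2)^{-2}du_0$, defines $\Md(W)$. By the Mecke formula, a sample of $\Md(W_0)$ with a bead chosen from counting measure is a concatenation with law
\begin{equation}\label{eq:bead}
(4/\gamma^2-1)^2\ \Md(W_0)\times\Md(2)\times\Md(W_0).
\end{equation}

We use the following known results. Put $W_*=2-\gamma^2/2=\gamma^2-W_1$.
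\begin{itemize}
\item[(K1)] Let $W>\gamma^2/2$. By definition, adding to the field the constant that multiplies lengths by $r$ multiplies $\Md(W)$ by $r^{2(Q-\beta_W)/\gamma}$. Sampling a third point from $\nu_\phi$ on one side of $\Md(W)$ gives $\frac\gamma{2(Q-\beta_W)^2}\langle\beta_W,\gamma,\beta_W\rangle$ \cite[Proposition 2.18]{AHS24}.
\item[(K2)] Under $\Md(2)$, given the unmarked surface, the two marked points are independent and uniform for $\nu_\phi$ \cite[Proposition A.8]{DMS21}. By scaling, the two arc lengths have density $\propto(u+v)^{-1-1/\theta}$. We write $\QD(\ell)^\#$ for the law of the unmarked surface given that its boundary length is $\ell$.
\item[(K3)] For $W,W'>0$, the conformal welding of $\Md(W)$ and $\Md(W')$ by quantum length is proportional to $\Md(W+W')\otimes\SLE_{\gamma^2}(W-2;W'-2)$ \cite[Theorem 2.2]{AHS23}. Such seams, and finite unions of them, are conformally removable, so the pieces determine the welded surface \cite[Section 3.5]{DMS21}.
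\item[(K4)] With $W_\pm,\rho_\pm$ as in Theorem \ref{thm:two}, the right boundary of an $\SLE_\kappa(\rho_-;\rho_+)$ is an $\SLE_{\gamma^2}(W_-+W_*-2;W_+-2)$. Given it, the left boundary is an $\SLE_{\gamma^2}(W_--2;W_*-2)$ in each component to its left. Given both, the curve is an $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in each component between them. See \cite[Theorem 1.4 and Proposition 7.30]{MS16a} and \cite[Theorem 1.1]{MS16b}.
\end{itemize}
For $\rho_\pm=0$, each outer boundary in (K4) is a simple curve that avoids the opposite side of the domain. Hence, if $\eta$ is an $\SLE_\kappa$ and $I$ is a component of $\partial\bbH\setminus\eta$, the component of $\bbH\setminus\eta$ adjacent to $I$ is a Jordan domain whose closure meets $\partial\bbH$ exactly in $\overline I$.

\section{Conformal welding of two forested quantum disks}\label{sec:two}

\subsection{Forested lines}

Let $X$ be a stable L\'evy process of index $1/\theta\in(1,2)$ without negative jumps, and let $Y_s$ be its hitting time of $-s$. We normalize $X$ by $\bbE e^{-\lambda Y_s}=e^{-s\lambda^\theta}$. Each jump of size $\ell$ carries an independent sample of $\QD(\ell)^\#$, rooted at a uniform boundary point. These disks are regarded as part of the path. The boundary of a disk is traced at unit speed as the running minimum after its jump descends from the top of the jump to the bottom. This arranges the disks in trees attached to a half-line, which is traced in the same way by $-\inf_{[0,t]}X$. The result is a \emph{forested line} \cite{CK14,DMS21}.

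Generalized length $\mathfrak l$ is the time of $X$. It can be recovered by counting small disks, and it is multiplied by $r^{1/\theta}$ when quantum lengths are multiplied by $r$.

The trees correspond to the excursions of $Z_t=X_t-\inf_{[0,t]}X$. They form a Poisson process with intensity $ds\times\mathbf n$, where $\mathbf n$ is the excursion measure \cite[Chapter VII]{Ber96}. To \emph{forest} a boundary is to attach a Poisson process of trees with intensity $\nu_\phi\times\mathbf n$. The measure on \emph{forested segments} and its disintegration over generalized length are
\[
\cM=\int_0^\infty\mathrm{Law}\big(X|_{[0,Y_s]}\big)\,ds=\int_0^\infty\cM(\ell)\,d\ell .
\]
Our only input about the welding of forests is the infinite-volume theorem \cite[Theorem 1.15]{DMS21}.
\begin{itemize}
\item[(K5)] Draw an independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ in each bead of a wedge of weight $W_*$. The concatenated curve cuts the wedge into two independent forested lines, glued to each other by generalized length. These two lines a.s.\ determine the curve-decorated wedge.
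\end{itemize}

\subsection{A tree seen from a typical point}\label{subsec:spine}

\begin{lemma}\label{lem:spine}
A tree sampled from $\mathbf n$, marked at its root and at a point sampled from $\mathfrak l$, has law $a\,\Mfd(W_0)$, and $0<a<\infty$.
\end{lemma}
\begin{proof}
Let $\mathbf n^\circ=\int_0^\infty\mathbf n(e|_{[0,t]}\in\cdot\,;\,t<L)\,dt$ be the measure on unfinished excursions. Run $X$ up to a time $t$ sampled from Lebesgue measure, and split the path at its minimum. By excursion theory, the two parts have law $\cM\times\mathbf n^\circ$.

The reversed path $s\mapsto X_t-X_{(t-s)-}$ has the same law as the original one, and the splitting time is the time of its maximum. Let $\hat{\mathbf n}$ be the measure on excursions below the supremum, with the final jump included. The two parts of the reversed path have law $\hat\cM\times\hat{\mathbf n}^\circ$, where $\hat\cM$ describes a Poisson sequence of $\hat{\mathbf n}$-excursions run for a Lebesgue amount of local time. The factors of a product measure are unique up to constants. So, after reversing time,
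\[
\mathbf n^\circ\propto\hat\cM,\qquad \hat{\mathbf n}^\circ\propto\cM .
\]

The supremum of $X$ increases only by jumps \cite[Chapter VIII]{Ber96}. Thus an $\hat{\mathbf n}$-excursion ends with a jump from some depth $u$ below the old supremum to some height $v$ above it. By the compensation formula, the path before this jump and the overshoot have law $\propto\hat{\mathbf n}^\circ(d\omega)\,(u+v)^{-1-1/\theta}dv$. Now use $\hat{\mathbf n}^\circ\propto\cM$ and read the excursion in forward time. It is a disk with two arcs, whose lengths have law $\propto(u+v)^{-1-1/\theta}du\,dv$, and whose first arc is forested. By (K2), this is a multiple of $\Md(2)$ forested on one side.

Since $\mathbf n^\circ\propto\hat\cM$, the part of the tree explored before the marked point is a multiple of $\Md(W_0)$ forested on one side. By the Markov property, the rest of the excursion is a copy of $X$ run until it has descended by the sum of the overshoots $v$. This forests the other side. The constant is $a$ because $\mathbf n[1-e^{-\lambda L}]=\lambda^\theta$ gives $\mathbf n[Le^{-L}]=\theta$.
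\end{proof}

Combined with the Mecke formula, the lemma gives the following rule.
\begin{itemize}
\item[(R)] Sampling $k$ points from $\mathfrak l$ on a forested arc, restricted to lie in different trees, is the same as sampling $k$ points from $\nu_\phi$ on the underlying arc and attaching an independent sample of $a\Mfd(W_0)$ at each of them.
\end{itemize}

\begin{lemma}\label{lem:reroot}
$\GQD_2=\Mfd(W_0)$.
\end{lemma}
\begin{proof}
Let $x,y$ be the marked points of $\Mfd(W_0)$. This measure is symmetric in $x$ and $y$, by (K2) and the reversibility of Poisson processes. Sample a third point $z$ from $\mathfrak l$. By (R), \eqref{eq:bead} and (K1), on either side the result is the same multiple of the following: a forested sample of $\langle\gamma,\gamma,\gamma\rangle$, with three independent samples of $\Mfd(W_0)$ attached at its marked points and ending at $x,y,z$. By Lemma \ref{lem:gauge}, this law is exchangeable in $x,y,z$. Weighting by $1/L$, we see that $\Mfd(W_0)$ is invariant under resampling $x$, or $y$, from $\mathfrak l/L$. Resampling both gives $\GQD_2$.
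\end{proof}

\subsection{Welding of forested segments}

\begin{proposition}\label{prop:segment}
The curve in $\Md(W_*)\otimes\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ cuts the surface into two forested segments with joint law proportional to
\[
A=\int_0^\infty\cM(\ell)\times\cM(\ell)\,d\ell .
\]
The two segments determine the curve-decorated surface.
\end{proposition}
\begin{proof}
In the setting of (K5), let $\omega=(X^-,X^+)$ encode the two lines, and write $\omega^t=\omega|_{[0,t]}$. Let $\tau_u$ be the generalized length of the curve in the beads with label at most $u$. By the definition of $\Md(W_*)$, we must show that $A$ is proportional to
\[
B=\int_0^\infty\mathrm{Law}(\omega^{\tau_u})\,du .
\]
Under both measures, $\ell$ denotes the duration of the path.

The closed range of $\tau$ is the set of times at which the curve is on both sides of the wedge, namely $R=\{t:Z^-_t=Z^+_t=0\}$. This set is Lebesgue-null, so the subordinator $\tau$ has no drift. By the scaling in (K1), applied to the beads $\Md(W_1)$, it is stable of index $2\theta(Q-\beta)/\gamma=2\theta-1$. Its potential density $v$ therefore satisfies $v(r)\propto r^{2\theta-2}$.

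Let $p_s$ be the density of $Y_s$, and put $k(z,r)=\int_z^\infty p_s(r)\,ds$. By scaling, $k(z,r)=r^{\theta-1}k(zr^{-\theta},1)$. So $k$ is continuous for $r>0$ and is bounded by $k(0,r)=r^{\theta-1}/\Gamma(\theta)$. Choose $C$ with $k(0,r)^2=Cv(r)$. Then $\ell$ has the same density $Cv$ under $A$ and under $CB$.

By the Markov property of $X$, for a.e.\ $\ell>t$ the law of $X|_{[0,t]}$ under $\cM(\ell)$ has density $k(Z_t,\ell-t)$ with respect to its original law. Hence the law of $\omega^t$ under $\cM(\ell)\times\cM(\ell)$ has density
\[
N_t=k(Z^-_t,\ell-t)\,k(Z^+_t,\ell-t).
\]
For a.e.\ $\ell$ this is a martingale on $[0,\ell)$: first at rational times, and then at all times by right continuity and the bound on $k$. Fix $t>0$ and let $T=\inf(R\cap(t,\infty))$. On $\{T<\ell\}$ we have $N_T=Cv(\ell-T)$. For $F\ge0$, optional stopping gives
\[
A[F(\omega^t,\ell);\ell>t]=\int_t^\infty\bbE[F(\omega^t,\ell)N_t]\,d\ell\ \ge\ C\,\bbE\int_T^\infty F(\omega^t,\ell)\,v(\ell-T)\,d\ell .
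\]
The right side is $CB[F(\omega^t,\ell);\ell>t]$, by the strong Markov property of the bead process at the first $u$ with $\tau_u>t$. Since $A$ and $CB$ give $\ell$ the same locally finite law, the inequality is an equality. This holds for every $t$, and under neither measure does the path jump at time $\ell$. So $A=CB$.

For the last assertion, let $u$ be an independent exponential variable and let $S$ be the decorated surface formed by the beads up to $u$. The path $\omega^{\tau_u}$ determines $u$, by counting the short gaps of $R$. So by (K5), $S$ is a function of $\omega^{\tau_u}$ and the remainder of $\omega$. The remainder is independent of $(S,\omega^{\tau_u})$, so $S$ is a function of $\omega^{\tau_u}$ alone.
\end{proof}

We can now define welding by generalized length, with the same meaning as in \cite{AHSY}. A forested boundary arc is a forested segment attached along one side of the chain of disks that joins its endpoints. Given two such arcs of equal generalized length, replace the two segments by the decorated surface that they determine in Proposition \ref{prop:segment}. Then weld its two sides conformally to the two chains by quantum length. By removability, the order in which several pairs of arcs are welded does not matter.

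\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:segment}, the integral in the theorem is proportional to the conformal welding of $\Md(W_-)$, $\Md(W_*)\otimes\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ and $\Md(W_+)$, with the outer boundary forested. Two applications of (K3) identify the surface as $\Mfd(W)$, decorated by the three curves in (K4). The middle curve is therefore an $\SLE_\kappa(\rho_-;\rho_+)$.
\end{proof}

\section{Multiple SLE via conformal welding}

Write $\mu=\mu_\bbH(0,\infty)$, and extend the bracket notation to two points by
\[
\langle\beta,\beta;\mu\rangle=\tfrac{2(Q-\beta)^2}\gamma\,\Md(W_1)\otimes\SLE_\kappa .
\]
By (K1), sampling points from $\nu_\phi$ still inserts entries $\gamma$. Theorem \ref{thm:two} and Lemma \ref{lem:reroot} say that
\begin{equation}\label{eq:base}
\Wd_{\{\{1,2\}\}}\ \text{ is the forested version of }\ c_1\langle\beta,\beta;\mu\rangle,\qquad c_1=\frac\gamma{2c(Q-\beta)^2}.
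\end{equation}
This is the case $N=1$ of Theorem \ref{thm:main}.

\subsection{Adding one curve}

Consider a disk with marked boundary points. Call the arc from the last point to the first the \emph{free arc}. The operation $\Cp$ is defined as follows.
\begin{enumerate}
\item Attach an independent sample of $\Md(W_0)$ at each end of the free arc. This gives a chain of disks, whose two tips become the new first and last marked points.
\item Forest the side of this chain that contains the free arc. Let $\ell$ be its generalized length.
\item Weld to that side a sample of $\Mfd(W_0;\ell)$, leaving the other side of this sample unforested.
\end{enumerate}
Let $O$ be the list of the added pieces. Its law is a kernel $K(\cdot,dO)$ that depends on the disk only through the quantum length of the free arc.

For a configuration of curves, let $G_k$ be the event that all marked points other than the ends of $\eta_k$ lie on the boundary of one component of the complement of $\eta_k$. This can only happen when $\eta_k$ joins two neighboring points.

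\begin{proposition}\label{prop:cap}
Let $n=2N\ge2$. Suppose that the first link of $\alpha\in\LP_{N+1}$ is $\{1,n+2\}$, and let $\hat\alpha$ consist of the other links. With $\lambda=\gamma c_1/2$,
\[
\Cp\,\langle\gamma,\beta^n,\gamma;\mSLE_{\hat\alpha}\rangle=\lambda\,\langle\beta^{n+2};\one_{G_1}\mSLE_\alpha\rangle .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: Typical points.} In \eqref{eq:base}, discard the outer forests and sample $n$ ordered points from $\nu_\phi$ on the right side. Restrict to $G_1$, which says that they fall on a single bead of the right-hand chain $\Md(W_0)$. By \eqref{eq:bead} and (K1), this chain then has law $\frac2\gamma\Md(W_0)\times\langle\gamma^{n+2}\rangle\times\Md(W_0)$, because $(4/\gamma^2-1)^2\frac\gamma{2(Q-\gamma)^2}=\frac2\gamma$. Therefore
\begin{equation}\label{eq:capgamma}
\Cp\,\langle\gamma^{n+2}\rangle=\lambda\,\langle\beta,\gamma^n,\beta;\one_{G_1}\mu\rangle .
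\end{equation}

Embed the right side so that the curve $\eta$ runs from $0$ to $\infty$ and the other points are $0<y_1<\dots<y_n=1$. Let $D$ be the component of $\bbH\setminus\eta$ adjacent to them. Let $\psi:D\to\bbH$ be the conformal map that fixes $1$ and sends the real boundary arc of $D$ to $\bbR_+$. Put $z_i=\psi(y_i)$ and $\tilde\phi=\psi\bullet\phi$. Cutting the surface into its pieces is a map $(\phi,y,\eta)\mapsto(\tilde\phi,z,O)$. Define
\begin{align*}
P_\chi&=\lambda\,\one_{G_1}\prod_{i=1}^n\psi'(y_i)^{1-\Delta_\chi}\ \LF^{(\beta,0),(\beta,\infty),(\chi,y_i)_i}(d\phi)\,dy_1\cdots dy_{n-1}\,\mu(d\eta),\\
\tilde P_\chi&=\LF^{(\gamma,0),(\gamma,\infty),(\chi,z_i)_i}(d\tilde\phi)\,dz_1\cdots dz_{n-1}\,K(\nu_{\tilde\phi}(\bbR_-),dO).
\end{align*}
Then \eqref{eq:capgamma} says that cutting sends $P_\gamma$ to $\tilde P_\gamma$.

\emph{Step 2: Cutting sends $P_\beta$ to $\tilde P_\beta$.} Fix $\varepsilon\in(0,\frac12)$ and put $r=\varepsilon\min_i(z_i-z_{i-1})$, where $z_0=0$. The closed balls $B_i$ of radius $r$ about the $z_i$ are disjoint and avoid $(-\infty,0]$. By Schwarz reflection, $\psi^{-1}$ is conformal on $\mathbb C\setminus(-\infty,0]$. Let $\tilde\phi_r(z_i)$ be the average of $\tilde\phi$ on $\partial B_i\cap\bbH$, and weight both $P_\gamma$ and $\tilde P_\gamma$ by
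\[
\prod_{i=1}^n r^{(\beta^2-\gamma^2)/4}\,e^{\frac{\beta-\gamma}2\tilde\phi_r(z_i)} .
\]
Let $\mathcal G_\varepsilon$ be the $\sigma$-algebra generated by $z$, $O$ and $\tilde\phi$ outside the balls. By Lemma \ref{lem:insert}, applied at each $z_i$ in turn, the weighted $\tilde P_\gamma$ agrees with $\tilde P_\beta$ on $\mathcal G_\varepsilon$.

On the other side, fix $(y,\eta)$ and let $g_i(w)=\psi^{-1}(z_i+rw)$. Then $r_i=g_i'(0)=r/\psi'(y_i)$. With $\sigma_i$ as in Lemma \ref{lem:insert}, the mean value property gives $\tilde\phi_r(z_i)=(\phi,\sigma_i)-Q\log\psi'(y_i)$. So the $i$th factor of the weight equals
\[
\psi'(y_i)^{1-\Delta_\beta}\ r_i^{(\beta^2-\gamma^2)/4}\,e^{\frac{\beta-\gamma}2(\phi,\sigma_i)} .
\]
The data generating $\mathcal G_\varepsilon$ are functions of $y$, $\eta$ and $\phi$ outside $\bigcup_i\psi^{-1}(B_i)$. By Lemma \ref{lem:insert}, they have the same law under the weighted $P_\gamma$ as under $P_\beta$.

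Thus the image of $P_\beta$ agrees with $\tilde P_\beta$ on $\mathcal G_\varepsilon$, where both are $\sigma$-finite. These $\sigma$-algebras increase to the full one as $\varepsilon\downarrow0$, so the two measures are equal.

\emph{Step 3: The other curves.} Under $P_\beta$, the law of $\eta$ and of the field away from the $y_i$ is absolutely continuous with respect to its law under $P_\gamma$. So the region between the outer boundaries of $\eta$ is still the welding of the two forested segments, quantum lengths still match along these boundaries, and they are still removable. The surface is therefore the welding of its pieces.

Finally, decorate $(\bbH,\tilde\phi)$ with curves sampled from $\mSLE_{\hat\alpha}(\bbH;z)$. Then $\tilde P_\beta$ describes the left side of the proposition. Since $1-\Delta_\beta=b$, the factor $\prod_i\psi'(y_i)^b$ in $P_\beta$ turns the pullback of these curves into $\mSLE_{\hat\alpha}(D;y)$. By \eqref{eq:cascade}, $\one_{G_1}\mu(d\eta)\,\mSLE_{\hat\alpha}(D;y)=\one_{G_1}\mSLE_\alpha(\bbH;0,y,\infty)$, so $P_\beta$ describes the right side.
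\end{proof}

\subsection{General link patterns}

\begin{lemma}\label{lem:good}
Let $\alpha$ have at least two links. Then $\bigcup_kG_k$ has full measure for $\mSLE_\alpha$ and for $\one_E\Wd_\alpha$.
\end{lemma}
\begin{proof}
For $\mSLE_\alpha$, choose $k$ and a component $I$ of $\partial\bbH\setminus\eta_k$ so that $I$ contains as many marked points as possible. Suppose that $G_k$ fails. Then some other curve $\eta_j$ has its ends in a different component $I'$. Using \eqref{eq:cascade} with $\eta_k$ first, $\eta_j$ meets $\partial\bbH$ only in $\overline{I'}$. Using it with $\eta_j$ first, $\eta_j$ avoids the ends of $\eta_k$. So one component of $\partial\bbH\setminus\eta_j$ contains both $I$ and the ends of $\eta_k$. This contradicts the choice of $I$.

For $\Wd_\alpha$, let $S_k$ be the collection of disks, in the two faces adjacent to link $k$, that border the arcs welded along $k$. Once their other marked points are forgotten, these two faces are absolutely continuous with respect to the pair in \eqref{eq:base}. Hence welding along $k$ merges $S_k$ into a single disk containing $\eta_k$, and merges no other disks. Let $\Gamma$ be the graph on the links in which $j$ and $k$ are adjacent when $S_j$ and $S_k$ share a disk. Then $E$ is the event that $\Gamma$ is connected. Cutting along $\eta_k$ undoes the welding along $k$, so
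\begin{equation}\label{eq:graph}
E\cap G_k=\{\Gamma\text{ and }\Gamma\setminus\{k\}\text{ are both connected}\}.
\end{equation}
On $E$, any leaf $k$ of a spanning tree of $\Gamma$ has this property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction, starting from \eqref{eq:base}. Let $\alpha\in\LP_{N+1}$. By Lemma \ref{lem:good}, it suffices to prove that the two measures agree on each $G_k$. By Lemma \ref{lem:gauge} we may relabel cyclically, and so assume that $k=1$ and that this link is $\{1,2N+2\}$. Let $\hat\alpha$ consist of the other links.

By the definition of $\GQD_n$, the measure $\Wd_\alpha$ is obtained from $\Wd_{\hat\alpha}$ in two steps. First sample two ordered points from $\mathfrak l$ on the outer arc from the last marked point to the first. Then weld a sample of $\GQD_2$ along the arc between them. By \eqref{eq:graph}, the event $E\cap G_1$ requires two things. The old interfaces must lie in a single disk $S$, and the newly welded arc must border $S$. The second condition holds exactly when the two new points lie in different trees attached to $S$.

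By the induction hypothesis, $S$ has law $c_N\langle\beta^{2N};\mSLE_{\hat\alpha}\rangle$ and carries a Poisson forest. By (R) and \eqref{eq:typ}, sampling the two points in different trees turns this law into $a^2c_N\langle\gamma,\beta^{2N},\gamma;\mSLE_{\hat\alpha}\rangle$, and attaches an independent sample of $\Mfd(W_0)$ at each $\gamma$-insertion. Welding $\GQD_2=\Mfd(W_0)$ is now the operation $\Cp$, and the whole unwelded boundary carries a conditionally independent Poisson forest. By Lemma \ref{lem:gauge} and Proposition \ref{prop:cap}, $\one_{E\cap G_1}\Wd_\alpha$ is the forested version of
\[
a^2\lambda\,c_N\,\langle\beta^{2N+2};\one_{G_1}\mSLE_\alpha\rangle .
\]
Since $a^2\lambda c_N=c_{N+1}$, the induction is complete.
\end{proof}

\subsection{Finiteness of the partition function}

The rest of the paper uses no quantum surfaces. For an even number of counterclockwise points on the boundary of a simply connected domain $D$, put
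\[
V(D;y)=\prod_{i<j}H_D(y_i,y_j)^{(-1)^{j-i}/2}.
\]
This is invariant under cyclic relabeling and conformally covariant with weight $-\frac12$ at each point. The right side of \eqref{eq:bound} is $V(\bbH;x)^{-2b}$. For a disconnected $D$, let $V(D;y)$ be the product over the components if each carries an even number of points, and zero otherwise.

For an $\SLE_\kappa$ aimed at $\infty$, write $g_t$ for the Loewner maps, $U_t$ for the driving function, and $f_t=g_t-U_t$.

\begin{lemma}\label{lem:super}
Let $p,q>0$ satisfy $2p\le q(\kappa-4-\kappa q)$. If $\eta$ is an $\SLE_\kappa$ from $0$ to $\infty$ and $0<y_1<\dots<y_{2n}$, then
\[
\bbE\big[V(\bbH\setminus\eta;y)^p\big]\le V(\bbH;y)^p\prod_{k=1}^n\Big(\frac{y_{2k-1}}{y_{2k}}\Big)^q .
\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $T<\infty$ be the time at which $y_1$ is swallowed, and let $D_t$ be the unbounded component of $\bbH\setminus\eta[0,t]$. For $t<T$ put $s_i=(-1)^{i+1}$, $u_i=1/f_t(y_i)$, and
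\[
M_t=V(D_t;y)^p\prod_if_t(y_i)^{qs_i},\qquad \Sigma_1=\sum_is_iu_i,\qquad \Sigma_2=\sum_is_iu_i^2 .
\]

\emph{Step 1: $M$ is a local supermartingale.} The Loewner equation gives $d\log H_{D_t}(y_i,y_j)=-2(u_i-u_j)^2dt$. As $\sum_is_i=0$, it follows that $d\log V(D_t;y)=\Sigma_1^2\,dt$. Also $d\log f_t(y_i)=(2-\frac\kappa2)u_i^2\,dt-u_i\,dU_t$. Hence
\[
\frac{dM_t}{M_t}=\Big[\Big(p+\frac{\kappa q^2}2\Big)\Sigma_1^2-\frac{q(\kappa-4)}2\Sigma_2\Big]dt-q\Sigma_1\,dU_t .
\]
The set $J=\bigcup_k[u_{2k},u_{2k-1}]\subset\bbR_+$ has length $\Sigma_1$. Therefore
\[
\Sigma_2=\int_J2u\,du\ \ge\ \int_0^{\Sigma_1}2u\,du=\Sigma_1^2,
\]
which is a case of Szeg\H{o}'s inequality for alternating sums. By the hypothesis on $p$ and $q$, the drift is nonpositive.

\emph{Step 2: The limit at time $T$.} A.s.\ the curve misses all the $y_i$. Let $y_1,\dots,y_m$ be the points swallowed at time $T$. They lie on the boundary of one component $D$ of $\bbH\setminus\eta$. Let $T_l$ be the first time that $f_t(y_1)\le1/l$, so that $T_l\uparrow T$.

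We claim that $f_{T_l}(y_1)/f_{T_l}(y_i)\to1$ for $i\le m$. Let $\pi(r)$ be the probability that $\eta$ misses $[r,1]$. It is nondecreasing. For $r<1$ it is less than $1$, since otherwise $\eta$ would miss $(0,\infty)$ by scaling. By the Markov property and L\'evy's zero--one law, $\pi(f_{T_l}(y_1)/f_{T_l}(y_i))\to1$ on $\{i\le m\}$. This proves the claim.

Suppose that $m$ is even, and sort the factors of $M_{T_l}$ into four groups.
\begin{itemize}
\item By the claim, $\prod_{i\le m}f_t(y_i)^{qs_i}\to1$.
\item The Poisson kernels with $i<j\le m$ converge to those of $D$. This is Carath\'eodory's kernel theorem, applied to the domains $D_t$ doubled across the real boundary arc of $D$.
\item In the product over $i\le m<j$ the derivatives $f_t'$ cancel, because the signs $s_i$ sum to zero in each block. What remains is $\prod_{i\le m<j}(f_t(y_j)-f_t(y_i))^{-ps_is_j}$. It tends to $1$, since $f_t(y_i)\to0$ for $i\le m$.
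\item The other factors converge to $M'_T$, where $M'$ is defined like $M$ from $y_{m+1},\dots,y_{2n}$.
\end{itemize}
Thus $M_{T_l}\to V(D;y_1,\dots,y_m)^pM'_T$. Now apply the Markov property at $T$ with the induction hypothesis, and then Fatou's lemma:
\[
\bbE\big[V(\bbH\setminus\eta;y)^p\big]\le\bbE\big[V(D;y_1,\dots,y_m)^pM_T';\ m\text{ even}\big]\le\liminf_{l}\bbE[M_{T_l}]\le M_0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:finite}
$\cZ_\alpha$ is finite and continuous. For $\kappa\in(6,8)$ it satisfies \eqref{eq:bound}.
\end{proposition}
\begin{proof}
We use induction on $N$, the case $N=1$ being explicit. Choose a link of $\alpha$ that joins neighbors, and send its ends to $0$ and $\infty$ so that the other points $y$ are positive. By \eqref{eq:cascade},
\begin{equation}\label{eq:Zrec}
\cZ_\alpha(\bbH;0,y,\infty)=\bbE\big[\cZ_{\hat\alpha}(\bbH\setminus\eta;y)\big].
\end{equation}
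The integrand vanishes unless the ends of each link share a component, and in that case it factorizes over the components.

Let $\kappa>6$ and $p=-2b=1-6/\kappa$. By induction, the integrand is at most $V(\bbH\setminus\eta;y)^p$. Lemma \ref{lem:super} applies with $q=p$, and its right side is then $V(\bbH;0,y,\infty)^p$. This proves \eqref{eq:bound}.

By induction, the integrand in \eqref{eq:Zrec} is a.s.\ continuous at any given $y$. It remains to check uniform integrability for $y$ in compact sets. For $\kappa\le6$ the integrand is bounded by $\prod_{\{i,j\}\in\hat\alpha}|y_i-y_j|^{-2b}$. For $\kappa>6$, apply Lemma \ref{lem:super} with $q=\frac{\kappa-4}{2\kappa}$ and with $p$ replaced by
\[
p'=\frac{(\kappa-4)^2}{8\kappa}=p+\frac{(8-\kappa)^2}{8\kappa}>p .
\]
This shows that the integrand is bounded in $L^{p'/p}$.
\end{proof}

\subsection{Smoothness and local multiple SLE}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
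Let $\{i,j\}\in\alpha$. Let $s$ be a stopping time for the curve from $x_i$ that keeps its hull in a fixed bounded set away from the other points. Up to time $s$, $\SLE_\kappa$ from $x_i$ to $x_j$ is $\SLE_\kappa$ from $x_i$ to $\infty$ weighted by $g_s'(x_j)^b|f_s(x_j)/(x_j-x_i)|^{-2b}$ \cite{SW05}. Take this link first in \eqref{eq:cascade} and use the Markov property of SLE. We find that under $\mSLE_\alpha(\bbH;x)$ the initial segment is an $\SLE_\kappa$ aimed at $\infty$, weighted by
\begin{equation}\label{eq:mart}
\prod_{k\ne i}g_s'(x_k)^b\ \cZ_\alpha\big(g_s(x_1),\dots,U_s,\dots,g_s(x_{2N})\big).
\end{equation}
Given this segment, the rest of the configuration is the normalized multiple SLE of the slit domain. In particular, the expectation of \eqref{eq:mart} is $\cZ_\alpha(x)$.

By translation invariance, put $x_i=0$ and write $Z(y)$ for $\cZ_\alpha$ as a function of the other points. Then \eqref{eq:pde} reads $\mathcal DZ=0$, where
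\[
\mathcal D=\frac\kappa2\partial^2+\sum_k\Big(\frac2{y_k}\partial_k-\frac{2b}{y_k^2}\Big),\qquad \partial=\sum_k\partial_k .
\]
Let $\varphi$ be a test function. Take $s=t\wedge\inf\{r:|U_r|=\delta\}$, with $\delta$ and $t$ small in terms of the support of $\varphi$. This time does not depend on $y$. We may therefore integrate the expectation of \eqref{eq:mart} against $\varphi(y)\,dy$ and substitute $y_k=F(z_k)$, where $F=f_s^{-1}$:
\begin{equation}\label{eq:weak}
\int Z\varphi=\int Z(z)\,\bbE\Big[\varphi(F(z))\prod_kF'(z_k)^{1-b}\Big]dz .
\end{equation}
The integrand is supported in a fixed compact set. With $w=\sup_{r\le t}|U_r|$, the Loewner equation gives, uniformly on that set,
\[
F(z_k)=z_k+U_s-\frac{2s}{z_k}+O(tw+t^2),\qquad F'(z_k)=1+\frac{2s}{z_k^2}+O(tw+t^2).
\]
We have $\bbE U_s=0$, $\bbE U_s^2=\kappa\,\bbE s$, $\bbE s\sim t$ and $\bbE w^3=O(t^{3/2})$. By Taylor's formula, the expectation in \eqref{eq:weak} equals $\varphi+\bbE[s]\,\mathcal D^*\varphi+O(t^{3/2})$, where $\mathcal D^*$ is the formal adjoint. Letting $t\to0$ gives $\int Z\,\mathcal D^*\varphi=0$.

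H\"ormander's theorem \cite[Theorem 1.1]{Hor67} states that distributional solutions of $(X_1^2+X_0+v)Z=0$, with smooth coefficients, are smooth if the vector fields $X_0,X_1$ and their iterated brackets span at every point. Here the brackets give the fields $\sum_ky_k^{-m}\partial_k$ for all $m\ge1$. These span by the Vandermonde determinant. Since $Z$ is continuous, it is smooth and satisfies \eqref{eq:pde} everywhere.

Finally, Girsanov's theorem applied to \eqref{eq:mart} gives the driving function the drift $\kappa\,\partial_i\log\cZ_\alpha$. We also have conformal invariance, and the Markov property above can be applied at the $2N$ endpoints in turn. These are the defining properties of the local multiple SLE driven by $\cZ_\alpha$ \cite{Dub07}. The remaining assertions are in Proposition \ref{prop:finite}.
\end{proof}

\end{document}
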